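\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Geodesics via random points: threshold and error]{Approximating geodesics via random points:\\ the exact threshold and the exact error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(\gamma)=\int_0^1f(\gamma,\dot\gamma)\,dt$ be a cost on paths between two points of a convex domain in $\R^d$, $d\ge2$, where $f$ is convex and $p$-homogeneous in the velocity. Davis and Sethuraman showed that discrete versions of $F$, built from a random geometric graph with $n$ points and length scale $\eps_n$, recover its minimum and its geodesics when $n\eps_n^d/\log n\to\infty$. We find all length scales for which this is so. Convergence in probability holds if and only if $n\eps_n^d\to\infty$. Almost sure convergence is decided by a series test, whose critical order is $n\eps_n^d\asymp\log\log n$. No smoothness or strict convexity of $f$ is needed.

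For smooth, strongly convex kernels, we also identify the almost sure leading term of the error. With geodesic interpolation, it is a constant multiple of $(n\eps_n^d)^{-2/d}$ when $p>1$ and of $(n\eps_n^d)^{-2/(d-1)}$ when $p=1$, and the constant selects among the continuum geodesics. With linear interpolation and $p>1$, the error along curved geodesics levels off at a constant multiple of $n^{-1/d}$.
\end{abstract}

\maketitle

\section{Introduction}

A common way to compute geodesics in a curved medium, or to learn them from data, is to replace the medium by a graph on randomly sampled points and to look for the cheapest routes in the graph. Two questions about such a scheme are basic: how sparse the graph may be, and how large the error is. We study both in the variational setting of Davis and Sethuraman \cite{DS}.

In that setting, a path from $a$ to $b$ in a convex domain $D\subset\R^d$ has cost $F(\gamma)=\int_0^1f(\gamma,\dot\gamma)\,dt$, where the kernel $f(x,v)$ is convex and $p$-homogeneous in $v$. One samples $n$ points and joins those within distance $\eps_n$, so that the typical degree is of order $\lambda_n=n\eps_n^d$. A path in the graph is charged by interpolating it linearly ($L_n$), by interpolating it with short geodesics ($G_n$), or by a Riemann sum ($H_n$). The main theorems of \cite{DS} state that the discrete minima and minimizers converge almost surely to those of $F$, provided $\lambda_n/\log n\to\infty$. When $p=1$, the results for $L_n$ and $H_n$ use further conditions on $f$, and their convergence of paths requires $\eps_n=n^{-\delta}$ with $\delta$ in a restricted interval. No rate is given.

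Most other work concerns Euclidean or Riemannian length. The error bounds of \cite{BSLT} and \cite{AL} are linear in the ratio of the covering radius of the sample to $\eps_n$. In flat geometry, \cite{AJP} improves this to the square of the ratio, that is, to $(\log n/\lambda_n)^{2/d}$; see \cite{AC} for a review. Rates for ratios of distances, near the connectivity threshold $\lambda_n\asymp\log n$, are in \cite{BCR}. For the number of hops, error bounds in the plane are in \cite{DMPP}. Recently, Dubin, Gorski and Michelen \cite{DGM} proved that the giant component of a uniform sample on a Riemannian manifold, with its rescaled hop distance, converges to the manifold at all supercritical degrees. So it is known that distances inside the giant component can be accurate without the logarithm. That result does not address prescribed endpoints, the costs above, or the size of the error.

This article has two aims. The first is to replace the hypothesis of \cite{DS} on $\eps_n$ by necessary and sufficient conditions, for all three costs, all $p\ge1$, and kernels which are only continuous. Convergence in probability is equivalent to $\lambda_n\to\infty$ (Theorem \ref{thm1}). When the sampling density is continuous at $a$ and $b$, the only obstruction to almost sure convergence is that an endpoint may be isolated infinitely often, and this is decided by a series test (Theorem \ref{thm2}).

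The second aim is to find the error when $f$ is smooth. Let $k=d$ if $p>1$ and $k=d-1$ if $p=1$. We show that
\[
\min G_n-\min F\ \sim\ \kappa\,\lambda_n^{-2/k}\min_{\gamma\in\argmin F}J(\gamma),
\]
however slowly $\lambda_n$ diverges (Theorem \ref{thm3}). Here $J$ is an explicit integral along $\gamma$, and $\kappa$ is the time constant of a directed Poisson model. If $F$ has several minimizers, the discrete geodesics choose those with the least $J$. For $p>1$ we also find the error of $L_n$, which changes behavior at $\eps_n\asymp n^{-1/(2d)}$ (Theorem \ref{thm4}).

As in \cite{DS}, the proofs consist of `liminf', `limsup' and `compactness' statements. The graph may now have holes. We pass around them by a block argument in the spirit of \cite{AP}, at a cost far below $\lambda_n^{-2/k}$. The series test combines a theorem of Klass \cite{Klass} with the principle, going back to Penrose \cite{Pen}, that a small component at high density is usually a single point. For the lower bound on the error, we use Weierstrass's excess function to write the error as a sum of nonnegative local terms. These are treated by coarse graining and the BK inequality, as is classical in first-passage percolation \cite{Kes}. Directed models give first-order corrections to other time constants in \cite{BGT}, and our use of shear invariance for a quadratic action follows \cite{BCK}.

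Section \ref{results} contains the setting and the statements. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{threshold}, and Theorems \ref{thm3} and \ref{thm4} in Section \ref{error}. Estimates on connectivity and on the directed model are deferred to Section \ref{appendix}.

\section{Setting and Results}\label{results}

Let $d\ge2$, let $D\subset\R^d$ be compact and convex with nonempty interior, and fix distinct points $a,b\in D$. Write $\Omega(x,y)$ for the set of Lipschitz paths $\gamma:[0,1]\to D$ from $x$ to $y$, and put
\[
F(\gamma)=\int_0^1f(\gamma(t),\dot\gamma(t))\,dt,\qquad d_f(x,y)=\inf_{\Omega(x,y)}F.
\]
The symbols $\min F$ and $\argmin F$ refer to $\Omega(a,b)$, and $S_\gamma$ is the image of $\gamma$. We assume that
\begin{itemize}
\item[(A0)] $f$ is continuous on $D\times\R^d$;
\item[(A1)] $f(x,v)$ is convex in $v$;
\item[(A2)] for some $p\ge1$, $f(x,sv)=s^pf(x,v)$ for all $s>0$;
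\item[(A3)] $m_1|v|^p\le f(x,v)\le m_2|v|^p$ for some $m_1,m_2>0$.
\end{itemize}

Let $X_1,X_2,\ldots$ be independent points of $D$ with law $\nu=\rho\,dx$, where $\rho$ is bounded away from $0$ and $\infty$. Set $\cX_n=\{X_1,\ldots,X_n\}$. Let $\eps_n$ be any positive sequence tending to $0$, and put
\[
\lambda_n=n\eps_n^d.
\]
These are our `standing assumptions'.

The graph $\mathcal G_n(a,b)$ has vertex set $\cX_n\cup\{a,b\}$ and an edge between $x$ and $y$ when $0<|x-y|<\eps_n$. Let $V_n(a,b)$ be the set of its paths from $a$ to $b$, and let
\[
\cN=\{n:V_n(a,b)\ne\emptyset\}.
\]
Write $l_{x,y}(t)=(1-t)x+ty$. For any sequence $\bv=(v_0,\ldots,v_m)$ in $D$, the three costs of \cite{DS} are
\begin{gather*}
L_n(\bv)=m^{p-1}\sum_{i=1}^mF(l_{v_{i-1},v_i}),\qquad
G_n(\bv)=m^{p-1}\sum_{i=1}^md_f(v_{i-1},v_i),\\
H_n(\bv)=m^{p-1}\sum_{i=1}^mf(v_{i-1},v_i-v_{i-1}).
\end{gather*}
Thus $L_n(\bv)=F(l_\bv)$, where $l_\bv$ is the polygon through $\bv$ that spends time $1/m$ on each step. Likewise, $G_n(\bv)$ is the $F$-cost of the piecewise geodesic through $\bv$. We let $E_n$ stand for any one of the three costs. Its minimum is taken over $V_n(a,b)$, and is $\infty$ when $n\notin\cN$. Erasing a loop lowers $E_n$, so for $n\in\cN$ minimizers exist and are self-avoiding.

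We say that $\bv^{(n)}$ \emph{converges to} $\gamma$ if $l_{\bv^{(n)}}\to\gamma$ uniformly. When $p=1$, the cost does not depend on the parametrization, and in this definition the polygons are run at constant speed. For every $p$, it follows that the vertex sets converge to $S_\gamma$ in the Hausdorff metric.

\subsection{The range of convergence}

\begin{theorem}\label{thm1}
We have $\min E_n\to\min F$ in probability if and only if $\lambda_n\to\infty$. In that case $\P(n\in\cN)\to1$, and the following hold almost surely.
\begin{itemize}
\item[(i)] $\min E_n\to\min F$ as $n\to\infty$ in $\cN$.
\item[(ii)] If $\bv^{(n)}\in\argmin E_n$ for $n\in\cN$, then each subsequence of $\{\bv^{(n)}\}$ has a further subsequence converging to an element of $\argmin F$.
\end{itemize}
\end{theorem}

It remains to decide when $\cN$ contains all large $n$. Put $\bar\eps_n=\min_{j\le n}\eps_j$ and $u_n(x)=\nu(B(x,\bar\eps_n))$, where $B(x,r)$ is the open ball.

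\begin{theorem}\label{thm2}
Suppose that $\rho$ is continuous at $a$ and $b$. The following are equivalent.
\begin{itemize}
\item[(i)] $\min E_n\to\min F$ almost surely.
\item[(ii)] Almost surely, neither $a$ nor $b$ is isolated in $\mathcal G_n(a,b)$ for all large $n$.
\item[(iii)] $\lambda_n\to\infty$, and $\sum_nu_n(x)e^{-nu_n(x)}<\infty$ for $x=a$ and $x=b$.
\end{itemize}
When they hold, $\cN$ almost surely contains all large $n$, and so the minimizers converge as in Theorem \ref{thm1}(ii).
\end{theorem}

The endpoints may lie on $\partial D$, and $\eps_n$ need not be monotone. As an example, let $\rho$ be constant, let $a,b$ be interior points, and let the expected degree of $a$ be $\log\log n+\beta\log\log\log n$. Then almost sure convergence holds exactly when $\beta>2$.

\subsection{The size of the error}

Let $k=d$ if $p>1$, and $k=d-1$ if $p=1$. This is the largest rank that the Hessian $\nabla_v^2f$ can have. We now assume:
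\begin{itemize}
\item[(Reg)] On $\operatorname{int}D\times(\R^d\setminus\{0\})$, $f$ is $C^\infty$ and $\nabla^2_vf$ has rank $k$. Every path in $\argmin F$ lies in $\operatorname{int}D$, and $\rho$ is continuous.
\end{itemize}
The first sentence says that $f^{1/p}$ is a Finsler metric. We do not assume that the minimizer of $F$ is unique or nondegenerate.

Let $\gamma\in\argmin F$, run at constant Euclidean speed if $p=1$. Put $Q(t)=\nabla_v^2f(\gamma(t),\dot\gamma(t))$, and let $\det'Q$ be the product of its $k$ nonzero eigenvalues. Define
\[
J(\gamma)=\|\dot\gamma\|_\infty^2\int_0^1\Big(\frac{\det' Q(t)}{\rho(\gamma(t))^2}\Big)^{1/k}dt,
\qquad
I(\gamma)=\frac1{24\|\dot\gamma\|_\infty^2}\int_0^1\langle Q\ddot\gamma,\ddot\gamma\rangle\,dt.
\]
These paths solve the geodesic equation and form a compact set in $C^2$, on which $J$ and $I$ are continuous.

\medskip
{\it The constant $\kappa$.} Let $\Pi$ be a Poisson process on $\R\times\R^k$. Its intensity is $dt\,dz$ if $p=1$, and $\sum_{i\in\Z}\delta_{i+1/2}(dt)\,dz$ if $p>1$. A \emph{chain} is a finite sequence $(t_i,z_i)$ with $0<t_i-t_{i-1}\le1$. Its \emph{action} is
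\[
\sum_i\frac{|z_i-z_{i-1}|^2}{2(t_i-t_{i-1})}.
\]
A chain is \emph{admissible} if all its points except the two ends belong to $\Pi$, and its first and last steps take time at most $1/2$. For an integer $K\ge1$, let $\cA_K$ be the infimum of the action over admissible chains from $(0,0)$ to $(K,0)$. Proposition \ref{directed} shows that
\[
\kappa=\lim_{K\to\infty}\frac{\E\cA_K}K\quad\text{exists, and}\quad\frac k{4\pi e}\le\kappa<\infty.
\]
It depends only on $d$ and on whether $p=1$.

\begin{theorem}\label{thm3}
Suppose that {\rm(Reg)} holds, $\lambda_n\to\infty$ and $\eps_n\log n\to0$. Then almost surely, as $n\to\infty$ in $\cN$,
\[
\lambda_n^{2/k}\,(\min G_n-\min F)\ \longrightarrow\ \kappa\min_{\gamma\in\argmin F}J(\gamma).
\]
Moreover, almost surely, every subsequential limit of minimizers of $G_n$ minimizes $J$ over $\argmin F$.
\end{theorem}

Linear interpolation also pays for cutting the corners of a geodesic, so its minimizers may prefer steps shorter than $\eps_n$.

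\begin{theorem}\label{thm4}
Under the hypotheses of Theorem \ref{thm3}, let $p>1$, and put
\[
R_n(\gamma)=\min_{0<r\le\eps_n}\big\{\kappa J(\gamma)(nr^d)^{-2/d}+I(\gamma)r^2\big\}.
\]
Then almost surely, as $n\to\infty$ in $\cN$,
\[
\min L_n-\min F=(1+o(1))\min_{\gamma\in\argmin F}R_n(\gamma).
\]
In particular, if $l_{a,b}\notin\argmin F$ and $n^{1/(2d)}\eps_n\to\infty$, then almost surely
\[
n^{1/d}(\min L_n-\min F)\to2\min_{\gamma\in\argmin F}\sqrt{\kappa J(\gamma)I(\gamma)}.
\]
\end{theorem}

Since $\P(n\in\cN)\to1$, these limits hold in probability without the restriction to $\cN$. They hold almost surely without it under condition (iii) of Theorem \ref{thm2}.

\subsection{Remarks}\label{remarks}
We comment on the hypotheses and on what is left open.

\smallskip
\textbf{1.} {\it The kernel.} Theorems \ref{thm1} and \ref{thm2} use neither the $C^1$ assumption of \cite{DS} nor the conditions called (Lip), (Hilb), (TrIneq) and (Pythag) in its arXiv version.

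\smallskip
\textbf{2.} {\it Parametrization when $p=1$.} In \cite{DS} each step is given the same time also when $p=1$. This is not possible in our generality. For the $\ell^1$ norm, every path that is monotone in each coordinate is optimal, and such a path may spend nearly all of its steps close to $a$. Hausdorff convergence is not affected by the choice.

\smallskip
\textbf{3.} {\it The condition $\eps_n\log n\to0$.} A condition of this order is needed in Theorem \ref{thm3}. Let $D\subset\R^3$ be a ball about the origin, $\rho$ constant, $b=-a$ interior, and $f=w(x)|v|^p$. Here $w\ge1$ is smooth and radial, equals $1$ for $|x|\ge|a|/2$, and is so large near $0$ that the segment from $a$ to $b$ is not optimal. A geodesic then meets the line through $a$ and $b$ only at its ends, transversally, and its rotations about this line are geodesics.

Suppose $\eps_n\log n\to\infty$, and fix $\eta>0$. In the construction of Lemma \ref{limsup} with $K=1$, all standard chains have slope at most $\eta$ with probability $e^{-O(1/\eps_n)}=n^{-o(1)}$. They then give a path with error $O(\eta^2\lambda_n^{-2/k})$. For $n^c$ equally spaced rotations, with $c$ small, these events concern disjoint regions, so one of them occurs with probability tending to $1$. Hence $\lambda_n^{2/k}(\min G_n-\min F)\to0$ in probability.

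\smallskip
\textbf{4.} {\it The remaining cases.} Under (Reg), on paths of bounded cost in a compact subset of $\operatorname{int}D$, Taylor expansion of each step gives $H_n=G_n+O(\eps_n)$ and $L_n=G_n+O(\eps_n^2)$. So the limit in Theorem \ref{thm3} also holds for $H_n$ if $n\eps_n^{d+k/2}\to0$, and for $L_n$ with $p=1$ if $n\eps_n^{2d-1}\to0$. We do not determine the error in these two cases for larger $\eps_n$, nor when a geodesic touches $\partial D$.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{threshold}

The lower bound and compactness are deterministic. The main task is to build a good path in a graph with holes. Constants $c,C>0$ do not depend on $n$ and may change from line to line. We often write $\eps,\lambda$ for $\eps_n,\lambda_n$. Since $D$ is convex, $cr^d\le\nu(B(x,r))\le Cr^d$ for $x\in D$ and $r\le1$.

\subsection{Preliminaries}

We use the classical semicontinuity theorem \cite[Section 3.2]{BGH}: if $\gamma_n\to\gamma$ uniformly and $\dot\gamma_n$ is bounded in $L^r$ for some $r>1$, then $F(\gamma)\le\liminf F(\gamma_n)$. It holds for every nonnegative continuous kernel that is convex in $v$.

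The function $g=f^{1/p}$ is $1$-homogeneous with convex sublevel sets, hence convex in $v$. The distance $d_g$ satisfies the triangle inequality and is comparable to the Euclidean distance. It is attained, by semicontinuity applied to a minimizing sequence of constant speed. Let $\gamma_{x,y}$ be a minimizer, run at constant $g$-speed. Then
\begin{equation}\label{bilip}
c|x-y||t-s|\le|\gamma_{x,y}(t)-\gamma_{x,y}(s)|\le C|x-y||t-s|.
\end{equation}
By Jensen's inequality, $d_f(x,y)=d_g(x,y)^p=F(\gamma_{x,y})$. If $p>1$, every absolutely continuous minimizer of $F$ has constant $g$-speed, and so is Lipschitz.

\begin{lemma}\label{compare}
On $V_n(a,b)$ we have $\min F\le G_n\le L_n$, and the ratios $L_n/G_n$ and $H_n/G_n$ tend to $1$ uniformly.
\end{lemma}

\begin{proof}
The inequalities follow from the definitions. Let $|x-y|<\eps$. Both $l_{x,y}$ and $\gamma_{x,y}$ stay in $B(x,C\eps)$. In that ball $f(\cdot,v)=(1+o(1))f(x,v)$, uniformly in $x$ and $v$, by (A0), (A2) and (A3). Jensen's inequality for $f(x,\cdot)$ now gives
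\[
(1-o(1))f(x,y-x)\le F(\gamma_{x,y})\le F(l_{x,y})\le(1+o(1))f(x,y-x).
\]
Sum over the steps.
\end{proof}

\begin{lemma}[Compactness]\label{compact}
If $\bv^{(n)}\in V_n(a,b)$ and $E_n(\bv^{(n)})\to\min F$ along some sequence of indices, then a subsequence converges to an element of $\argmin F$.
\end{lemma}

\begin{proof}
By Lemma \ref{compare}, $F(l_{\bv^{(n)}})\to\min F$. By (A3), the derivatives of the polygons are bounded in $L^p$ if $p>1$. If $p=1$, they are bounded in $L^\infty$ after the change to constant speed. Apply the Arzel\`a--Ascoli theorem and semicontinuity.
\end{proof}

\subsection{Detours}\label{detours}

A set \emph{separates} $x$ from $y$ if it meets every curve in $D$ from $x$ to $y$. We recall the Phragm\'en--Brouwer property.

\begin{lemma}\label{PB}
If none of finitely many disjoint closed subsets of $D$ separates $x$ from $y$, then their union does not.
\end{lemma}

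\begin{proof}
By induction, it is enough to treat two sets. Their complements $O_1,O_2$ are relatively open and cover $D$. Since $H_1(D)=0$, the Mayer--Vietoris sequence shows that $H_0(O_1\cap O_2)\to H_0(O_1)\oplus H_0(O_2)$ is injective. Apply this to the class $[x]-[y]$.
\end{proof}

Let $U$ be the set of points of $D$ at distance less than $\eps/2$ from some vertex. Two vertices are connected in the graph exactly when a curve in $U$ joins them. Take a grid of closed cubes of diameter $\eps/4$, and call their nonempty intersections with $D$ \emph{cells}. Two cells are adjacent if they meet. A cell is \emph{bad} if it is not contained in $U$. A \emph{cluster} is the union of a maximal connected family of bad cells. Distinct clusters are disjoint compact sets.

Fix a point in each cell. If the cell is bad, the ball of radius $\eps/4$ about this point contains no sample point. These balls have bounded overlap, so
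\begin{equation}\label{bad}
\P(t\text{ given cells are all bad})\le e^{-c\lambda t}.
\end{equation}

Now suppose $\lambda_n\to\infty$, and put $t_n=\lceil\lambda^{-3}/\eps\rceil$. For any fixed $c,C>0$,
\begin{equation}\label{sum}
\sum_n\binom{\lceil C/\eps+Ct_n\rceil}{t_n}e^{-c\sqrt\lambda\,t_n}<\infty.
\end{equation}
Indeed, the binomial coefficient is at most $(C'\lambda^3)^{t_n}$, and for large $n$ we have $n=\lambda\eps^{-d}\le(\sqrt\lambda\,t_n)^{6d+2}$.

Fix a bi-Lipschitz path $\gamma\in\Omega(a,b)$. Let $T_n$ be the total number of cells in the clusters that come within $2\eps$ of $S_\gamma$.

\begin{lemma}\label{Tn}
Almost surely, $T_n\le\lambda^{-3}/\eps$ for all large $n$.
\end{lemma}

\begin{proof}
Examine cells one at a time, by a fixed rule. Start with the at most $C/\eps$ cells within $2\eps$ of $S_\gamma$, and continue with the unexamined neighbors of cells found to be bad. If $T_n\ge t_n$, then $t_n$ bad cells are found within $C/\eps+3^dt_n$ examinations. The list of outcomes determines these cells. So \eqref{bad} and \eqref{sum} give $\sum_n\P(T_n\ge t_n)<\infty$.
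\end{proof}

A \emph{trial path} along $\gamma$ is a sequence $\bx=(x_0,\ldots,x_m)$ in $D$ from $a$ to $b$ such that $|x_i-x_{i-1}|<\eps$ and $|x_i-\gamma(\tau_i)|\le\eps$, for some times $0=\tau_0<\cdots<\tau_m=1$. If $p>1$, we also require $m\le C/\eps$. A \emph{defect} is an index $i$ for which $x_i$ is not a vertex of the graph.

\begin{prop}\label{repair}
Let $n\in\cN$, and let $\bx$ be a trial path with $r$ defects, where $(r+T_n)\eps\le1$. Then
\[
\min E_n\le E_n(\bx)+C(r+T_n)\eps.
\]
\end{prop}

\begin{proof}
Consider the segments $s_i=[x_{i-1},x_i]$, and call $\tau_i-\tau_{i-1}$ the duration of $s_i$. Mark the two segments next to each defect. For each cluster that meets some segment, mark the first and last segments that it meets, and all those in between. As $\gamma$ is bi-Lipschitz, a defect marks a duration of at most $C\eps$, and a cluster of $t$ cells marks a duration of at most $Ct\eps$. So the marked segments form at most $r+T_n$ maximal runs, of total duration at most $C(r+T_n)\eps$. Each cluster meets at most one run.

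Consider a run of duration $\Delta$. Its ends $x$ and $y$ are vertices. Let $W$ be the union of the clusters that it meets, let $t$ be the number of cells in them, and put $A=W\setminus U$. The segments outside the run avoid $A$, and they join $x$ to $a$ and $y$ to $b$. As $n\in\cN$, a curve in $U$ joins $a$ to $b$. Hence $A$ does not separate $x$ from $y$.

Let $O$ be a relatively open neighborhood of the union of $W$ and the run, which lies within distance $\eps$ of that union and meets no other cluster. Then $O\setminus A\subset U$. The closed set $D\setminus O$ is disjoint from $A$ and does not separate $x$ from $y$. By Lemma \ref{PB}, a curve in $O\setminus A$ joins $x$ to $y$. Therefore $x$ and $y$ are joined by a graph path whose vertices are within $\eps/2$ of $O$. Such a path with the fewest steps has at most two vertices in each cell, and so has at most $C(1+t+\Delta/\eps)$ steps.

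Replace every run in this way, and drop any steps of length zero. We obtain an element of $V_n(a,b)$ made of some of the steps of $\bx$ and at most $s=C(r+T_n)$ new steps. Its cost is at most
\[
(1+s/m)^{p-1}\big(E_n(\bx)+m_2\,s\,m^{p-1}\eps^p\big).
\]
This is the claim if $p=1$. If $p>1$, use also that $|a-b|\le m\eps\le C$ and $E_n(\bx)\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

If $\lambda_n$ is bounded along a subsequence, then along it $a$ is isolated with probability bounded away from $0$. On that event $\min E_n=\infty$, so convergence in probability fails.

Suppose $\lambda_n\to\infty$. Proposition \ref{disconnect} gives $\P(n\in\cN)\to1$. Let $\gamma=\gamma_{a,b}$ and $m=\lceil2\|\dot\gamma\|_\infty/\eps\rceil$. For $0<i<m$, let $x_i$ be a sample point in $B(\gamma(i/m),\eps\lambda^{-1/(2d)})$ if there is one, and let $x_i=\gamma(i/m)$ otherwise. For large $n$, these points and $a,b$ form a trial path $\bx$. The balls are disjoint by \eqref{bilip}, and each has measure at least $c\sqrt\lambda/n$. So, by \eqref{sum}, almost surely $\bx$ has at most $\lambda^{-3}/\eps$ defects for all large $n$.

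The triangle inequality gives $d_g(x_{i-1},x_i)\le(d_g(a,b)+o(1))/m$, so $G_n(\bx)\le\min F+o(1)$. Lemma \ref{Tn} and Proposition \ref{repair} now give $\min G_n\le\min F+o(1)$ along $\cN$, almost surely. Statements (i) and (ii) follow from Lemmas \ref{compare} and \ref{compact}. Together with $\P(n\in\cN)\to1$, statement (i) gives convergence in probability. \qed

\subsection{Proof of Theorem \ref{thm2}}

Clearly (i) implies (ii). For the other implications, write $\bar\eps_n=\eps_{j(n)}$, where $j(n)\le n$ and $j(n)\to\infty$. In particular, $\lambda_n\to\infty$ implies $n\bar\eps_n^d\to\infty$.

Assume (ii), and let $x\in\{a,b\}$. The probability that $x$ is isolated tends to $0$, so $\lambda_n\to\infty$. Also, almost surely for large $n$,
\[
\dist(x,\cX_n)\le\dist(x,\cX_{j(n)})<\bar\eps_n.
\]
We use the following theorem of Klass \cite{Klass}. Let $M_n$ be the maximum of the first $n$ terms of an i.i.d.\ sequence $Y_i$, and let $y_n$ be nondecreasing, with $\P(Y_1>y_n)\to0$ and $\P(M_n\le y_n)\to0$. Then $M_n\le y_n$ infinitely often with probability $1$ if and only if $\sum_n\P(Y_1>y_n)e^{-n\P(Y_1>y_n)}=\infty$. Taking $Y_i=-|X_i-x|$ and $y_n=-\bar\eps_n$ gives (iii).

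Assume (iii). By Theorem \ref{thm1}, it is enough to show that $\cN$ almost surely contains all large $n$. The sequence $s_n=\lceil\bar\eps_n^{-d}\rceil$ is nondecreasing, $s_n=o(n)$, and $c\le s_nu_n(x)\le C$. Suppose some index in $(n-s_n,n]$ is not in $\cN$. Then $a$ and $b$ are not connected by the sample $\cX_{n-s_n}$ at length scale $\bar\eps_n$. By Proposition \ref{disconnect}, for large $n$ this has probability at most
\[
C\sum_{x=a,b}e^{-nu_n(x)}\le C\sum_{x=a,b}\ \sum_{n\le j<n+s_n}u_j(x)e^{-ju_j(x)}.
\]
For the inequality, note that $1/j\le u_j\le u_n$ and that $ue^{-ju}$ decreases for $u\ge1/j$. Hence each term on the right is at least $u_ne^{-ju_n}\ge ce^{-nu_n}/s_n$.

Given large $N<N'$, put $n_0=N'$ and $n_{i+1}=n_i-s_{n_i}$ for as long as $n_i\ge N$. The intervals $(n_{i+1},n_i]$ cover $[N,N']$. The intervals $[n_i,n_i+s_{n_i})$ are disjoint, because $s_n$ is nondecreasing. Letting $N'\to\infty$, we get
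\[
\P(n\notin\cN\text{ for some }n\ge N)\le C\sum_{x=a,b}\sum_{j\ge N}u_j(x)e^{-ju_j(x)},
\]
which tends to $0$ as $N\to\infty$. \qed

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{error}

We now assume the hypotheses of Theorem \ref{thm3}. All costs, and also $J$ and $I$, scale linearly when $f$ is multiplied by a constant. So we may suppose that $\min F=1$.

\subsection{Preliminaries}\label{prelim}

For fixed $\delta>0$, the sample $\cX_n$ can be coupled to contain a Poisson process of intensity $(1-\delta)n\rho$, and to be contained in one of intensity $(1+\delta)n\rho$, except on an event of probability $e^{-cn}$. To see this, stop the sequence $X_i$ at independent Poisson times.

\medskip
{\it Chains.} A \emph{window} is a set of times of the form $[\frac i2+\frac18,\frac i2+\frac38]$ if $p=1$, or $\{i+\frac12\}$ if $p>1$, where $i\in\Z$. The \emph{slope} of a chain is $\max_i|z_i-z_{i-1}|/(t_i-t_{i-1})$. The \emph{standard chain} from $(0,0)$ to $(K,0)$ uses, in each window in $(0,K)$, the point of $\Pi$ with the least $|z|$. It is admissible, and its slope $Z$ satisfies
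\begin{equation}\label{slope}
\P(Z>r)\le2Ke^{-cr^k},\qquad\cA_K\le KZ^2.
\end{equation}
Let $\cB_{K,M}$ be the least action of a chain in $\Pi\cap\big((0,K]\times B(0,MK)\big)$ that starts at a time $\le1$ and ends at a time $\ge K-1$. It is $\infty$ if there is no such chain. Proposition \ref{directed} shows that, for all $M,\delta>0$,
\begin{equation}\label{cross}
\lim_{K\to\infty}\P\big(\cB_{K,M}\le(1-\delta)\kappa K\big)=0.
\end{equation}

\medskip
{\it The excess function.} We use two standard facts of Finsler geometry \cite{BCS}. A minimizer in $\operatorname{int}D$ of constant $g$-speed is a smooth solution of the geodesic equation, and it has no conjugate point before its end. Let $u=d_g(a,\cdot)$, and let $S^\circ$ be the set of points other than $a,b$ that lie on paths in $\argmin F$.

Take $x_0\in S^\circ$, lying on $\gamma$. Any minimizer from $a$ to $x_0$, followed by the rest of $\gamma$, is a $d_g$-minimizer from $a$ to $b$. It is therefore interior and smooth, and so coincides with $\gamma$. By compactness, the minimizers from $a$ to $x$ converge to this arc of $\gamma$ as $x\to x_0$. They are thus interior geodesics, and their initial velocities converge. As $x_0$ is not conjugate to $a$, we have $u(x)=g(a,\exp_a^{-1}x)$ near $x_0$, for a smooth local inverse of $\exp_a$. Hence, near $x_0$, the function $u$ is smooth, and so is the final velocity $V(x)$ of the minimizer of unit $g$-speed from $a$ to $x$. Moreover, $\langle\nabla u(x),v\rangle\le g(x,v)$, with equality at $v=V(x)$.

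Near $x_0$, define
\[
\cE(x,v)=f(x,v)-p\langle\nabla u(x),v\rangle+p-1.
\]
Since $g^p-pg+p-1\ge0$, this function is nonnegative. It is convex in $v$, with Hessian $\nabla_v^2f$, and vanishes at $v=V(x)$. By the rank condition, its zero set is $\{V(x)\}$ if $p>1$, and the ray through $V(x)$ if $p=1$. When $p=1$, we rescale $V$ from now on so that $|V|=1$. For $h>0$, put
\[
e_h(x,y)=h^{1-p}d_f(x,y)-p(u(y)-u(x))+(p-1)h.
\]
This is nonnegative for all $x,y\in D$, because $u(y)-u(x)\le d_g(x,y)$. If $\bv\in V_n(a,b)$ has $m$ steps, then
\begin{equation}\label{excess}
G_n(\bv)-\min F=\sum_{i=1}^me_{1/m}(v_{i-1},v_i).
\end{equation}

Write $V_0=V(x_0)$ and $\cE_0=\cE(x_0,\cdot)$. By the flow-box theorem, there is a diffeomorphism $\Phi$ near $x_0$ with $\Phi(x_0)=0$, $D\Phi(x_0)=\mathrm{Id}$ and $D\Phi(x)V(x)=V_0$.

\begin{lemma}\label{freeze}
Let $\delta>0$. For all $x,y$ in a small enough ball about $x_0$, and all $h>0$,
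\[
e_h(x,y)\ge(1-\delta)\,h\,\cE_0\Big(\frac{\Phi(y)-\Phi(x)}h\Big).
\]
\end{lemma}

\begin{proof}
The functions $w\mapsto\cE(x,D\Phi(x)^{-1}w)$ all have the same zero set as $\cE_0$. We claim that their ratio to $\cE_0$ tends to $1$ as $x\to x_0$, uniformly off this set. Near $V_0$ this follows from Taylor's formula, since the values and gradients vanish at $V_0$ and the Hessians are continuous and positive definite. If $p=1$, this argument is applied on the hyperplane $V_0+V_0^\perp$ and extended by homogeneity. For the remaining $w$, the claim follows from compactness and the homogeneity of $f$.

Now let $\beta$ be the path $\gamma_{x,y}$ run over the time interval $[0,h]$. It stays near $x_0$ by \eqref{bilip}, so
\[
e_h(x,y)=\int_0^h\cE(\beta,\dot\beta)\,dt\ge(1-\delta)\int_0^h\cE_0\big((\Phi\circ\beta)'\big)\,dt.
\]
Apply Jensen's inequality.
\end{proof}

\subsection{Liminf Inequality}

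We first treat the frozen problem. Let $Q_0=\nabla^2\cE_0(V_0)$ and $q=(\det'Q_0)^{1/k}$.

\begin{prop}\label{flat}
Given $\theta>0$ and $0<\delta<1/4$, there are $c,h_0,\mu_0>0$ such that the following holds for $h\le h_0$ and $\mu\le\mu_0$. Let $\mathcal P$ be a Poisson process on $\R^d$ of intensity $h^{-d}\mu^{-k}$. Consider sequences $y_0,\ldots,y_\ell$ of distinct points of $\mathcal P\cap B(0,1)$ such that
\begin{itemize}
\item if $p>1$, then $\ell\ge\theta/h$;
\item if $p=1$, then $|y_i-y_{i-1}|\le h$ for all $i$, and $\langle y_\ell-y_0,V_0\rangle\ge\theta$.
\end{itemize}
With probability at least $1-(h\mu)^{-2d}e^{-c/h}$, every such sequence satisfies
\begin{equation}\label{flatbound}
\sum_{i=1}^\ell h\,\cE_0\Big(\frac{y_i-y_{i-1}}h\Big)\ge(1-4\delta)\,\kappa q\theta\mu^2.
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: rescaling.} Choose a linear map $A$ from $\R^k$ onto the range of $Q_0$ with $A^TQ_0A=q\,\mathrm{Id}$. Then $\det A^TA=1$. Write
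\[
y_i=h(t_iV_0+\mu Az_i).
\]
If $p=1$, this determines $(t_i,z_i)$. If $p>1$, we set $t_i=i+\frac12$, and this determines $z_i$. In both cases $t_i-t_{i-1}\le1$. By shortening the sequence, we may assume $\theta/h\le t_\ell-t_0\le\theta/h+1$. Give an increment $(t,z)$ the \emph{weight}
\[
c_\mu(t,z)=\frac{\cE_0(tV_0+\mu Az)}{q\mu^2},
\]
where only $t=1$ occurs if $p>1$. We must show that the total weight is at least $(1-4\delta)\kappa\theta/h$. So we may assume that it is at most $\kappa\theta/h$.

As $\mu\to0$, the weight $c_\mu(t,z)$ tends to $|z|^2/(2t)$ if $t>0$, and to $\infty$ if $t<0$. Also,
\[
\cE_0(tV_0+Az)\ge c\big(\sqrt{t^2+|z|^2}-t\big).
\]
This holds near the zero set by the rank condition, and elsewhere by convexity if $p>1$ and by homogeneity if $p=1$. The function $s\mapsto\sqrt{t^2+s|z|^2}-t$ is concave and nonnegative, so we get $c_\mu(t,z)\ge c(|(t,z)|-t)$ for $\mu\le1$. Let $K\ge2$ be an integer, to be chosen later, and let $N=\lfloor\theta/(Kh)\rfloor-1$. For small $h$, the polygon through the points $(t_i,z_i)$ then has length at most $C_0NK$, where $C_0$ depends only on $\cE_0$.

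\smallskip
{\it Step 2: coarse graining.} There are $N$ consecutive slabs $jK<t\le(j+1)K$ between $t_0$ and $t_\ell$, starting with $j=\lceil t_0/K\rceil$. For each of them, take the first index at which $t_i>(j+1)K$, and the last earlier index at which $t_i\le jK$. Call the points strictly between these indices the $j$th \emph{crossing}. It lies in the slab, starts within time $1$ of its bottom, and ends within time $1$ of its top. The crossings are disjoint and occur in order.

Let $w_j\in K\Z^k$ be nearest to the $z$-coordinate of the first point of the $j$th crossing. Then $\sum_j|w_{j+1}-w_j|\le(C_0+k)NK$. The first value of $j$ has $O(1/h)$ possibilities, and the first $w_j$ has $O((h\mu)^{-k})$. So, for small $h$, the number of possible sequences $(j,w_j)$ is at most $(h\mu)^{-2d}e^{C_1N}$, where $C_1$ does not depend on $K$.

Put $M=C_0/\delta+k$. All but at most $\delta N$ crossings have length at most $C_0K/\delta$. Each of these lies in its \emph{tube} $(jK,(j+1)K]\times B(w_j,MK)$.

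\smallskip
{\it Step 3: cheap tubes.} Consider the points $(t,z)$ of a fixed tube for which $h(tV_0+\mu Az)\in\mathcal P$, with $t\in\Z+\frac12$ if $p>1$. For small $\mu$, they are distributed as $\Pi$ restricted to the tube. When $p>1$, this is because the $K$ layers correspond to disjoint subsets of $\R^d$. Call the tube \emph{cheap} if some sequence of distinct such points has weight at most $(1-\delta)\kappa K$, starts within time $1$ of the bottom, ends within time $1$ of the top, and has time increments at most $1$ (equal to $1$ if $p>1$).

This is an increasing event of $\mathcal P$, and its probability $\alpha$ does not depend on $h$ or on the position of the tube. A tube contains finitely many points, at distinct times if $p=1$. So the limit of $c_\mu$ in Step 1 gives
\[
\limsup_{\mu\to0}\alpha\le\P\big(\cB_{K,M}\le(1-\delta)\kappa K\big).
\]
By \eqref{cross}, we can choose $K$, and then $\mu_0$, so that $2e^{C_1}\alpha^\delta\le e^{-1}$.

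We use the BK inequality for a Poisson process in a bounded region \cite{vdB}: the probability that several increasing events are witnessed by disjoint sets of points is at most the product of their probabilities. It bounds the probability that some sequence $(j,w_j)$ has at least $\delta N$ cheap tubes with disjoint witnesses by
\[
(h\mu)^{-2d}e^{C_1N}2^N\alpha^{\delta N}\le(h\mu)^{-2d}e^{-N}.
\]
The $y_i$ are distinct. So, off this event, at least $(1-2\delta)N$ crossings have weight greater than $(1-\delta)\kappa K$. As $NK\ge\theta/h-2K$, this proves \eqref{flatbound} for small $h$.
\end{proof}

\begin{lemma}[Liminf Inequality]\label{liminf}
The following holds almost surely. Suppose that, along some sequence of indices, $\bv^{(n)}\in V_n(a,b)$ is self-avoiding with $m(n)$ steps, converges to $\gamma\in\argmin F$, and satisfies $G_n(\bv^{(n)})\to\min F$. Put $r_n=\eps_n$ if $p=1$, and $r_n=\|\dot\gamma\|_\infty/m(n)$ if $p>1$. Then $r_n\le(1+o(1))\eps_n$, and
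\begin{equation}\label{lowG}
G_n(\bv^{(n)})-\min F\ge(1-o(1))\,\kappa J(\gamma)(nr_n^d)^{-2/k}.
\end{equation}
If $p>1$, then also
\begin{equation}\label{lowL}
L_n(\bv^{(n)})-G_n(\bv^{(n)})\ge(1-o(1))\,I(\gamma)r_n^2.
\end{equation}
\end{lemma}

\begin{proof}
If $p>1$, then $l_{\bv^{(n)}}$ has Lipschitz constant at most $m(n)\eps_n$. Hence $\liminf m(n)\eps_n\ge\|\dot\gamma\|_\infty$, which is the bound on $r_n$.

\smallskip
{\it Step 1: the probability $1$ event.} On $S^\circ$, let
\[
\omega(x)=\big(\det{}'\nabla_v^2f(x,V(x))\big/\rho(x)^2\big)^{1/k}.
\]
Then $J(\gamma)$ equals $\|\dot\gamma\|_\infty^2\int_0^1\omega(\gamma)\,dt$ if $p>1$, and $\int_0^1\omega(\gamma)|\dot\gamma|\,dt$ if $p=1$.

Fix a small rational $\delta$. Each $x_0\in S^\circ$ is the center of an open ball $O$, not containing $a$ or $b$, on which Lemma \ref{freeze} holds. We take it so small that $\Phi$ is $(1+\delta)$-Lipschitz from $O$ into $B(0,1)$, the image of $\nu|_O$ under $\Phi$ has density at most $(1+\delta)\rho(x_0)$, and $\omega\le(1+\delta)\omega(x_0)$ on $O\cap S^\circ$. Choose countably many of these balls that cover $S^\circ$.

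For each of them, put $\rho_0=(1+\delta)^2\rho(x_0)$. Outside an event of probability $e^{-cn}$, the set $\Phi(\cX_n\cap O)$ can be placed inside a Poisson process of any given intensity $\ge\rho_0n$. For each rational $\theta>0$, we apply Proposition \ref{flat} with
\begin{itemize}
\item $h=(1+\delta)\eps$ and $\mu=(\rho_0nh^d)^{-1/k}$, if $p=1$;
\item $h=1/m$ and $\mu=\min\{\mu_0,(\rho_0nh^d)^{-1/d}\}$, for every integer $m$ with $|a-b|/\eps\le m\le n+1$, if $p>1$.
\end{itemize}
The total probability of failure at index $n$ is at most $n^Ce^{-c/\eps_n}$. This is summable, because $\eps_n\log n\to0$. So almost surely, for every $\delta$, every chosen ball and every $\theta$, the bound \eqref{flatbound} holds for sequences in $\Phi(\cX_n\cap O)$ for all large $n$.

\smallskip
{\it Step 2: proof of \eqref{lowG}.} Take a compact time interval that $\gamma$ maps into $S^\circ$. Divide it into finitely many closed intervals, each mapped into one of the chosen balls. Consider one of them, with ball $O$ centered at $x_0$. Let $\Theta$ be its length if $p>1$, and the Euclidean length of the corresponding arc of $\gamma$ if $p=1$.

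For large $n$, the vertices of $\bv^{(n)}$ visited during this interval lie in $O$. For any rational $0<\theta<\Theta$, their images under $\Phi$ eventually satisfy the hypothesis of Proposition \ref{flat}, with $h=1/m(n)$ if $p>1$. When $p=1$, this is because $\Phi$ maps the arc onto a segment of length $\Theta$ in direction $V_0$. When $p>1$, the case $\mu=\mu_0$ occurs only finitely often, since by \eqref{excess} and \eqref{flatbound} it keeps $G_n(\bv^{(n)})-\min F$ bounded away from $0$. By Lemma \ref{freeze}, the steps between these vertices therefore contribute to \eqref{excess} at least
\[
(1-C\delta)\,\kappa\theta\,\omega(x_0)\times
\begin{cases}\lambda_n^{-2/k},&p=1,\\ m(n)^2n^{-2/d},&p>1.\end{cases}
\]
Different intervals use different steps, and all other steps contribute a nonnegative amount. Sum over the intervals and let $\theta\uparrow\Theta$. Then let $\delta\downarrow0$, and let the compact interval grow. This proves \eqref{lowG}.

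\smallskip
{\it Step 3: proof of \eqref{lowL}.} Write $l_n=l_{\bv^{(n)}}$ and $h=1/m(n)$. We have $F(l_n)\to F(\gamma)$, $l_n\to\gamma$ uniformly, and $\dot l_n\to\dot\gamma$ weakly in $L^p$. Hence
\[
\int_0^1\big[f(\gamma,\dot l_n)-f(\gamma,\dot\gamma)-\langle\nabla_vf(\gamma,\dot\gamma),\dot l_n-\dot\gamma\rangle\big]dt\to0.
\]
By strict convexity, $\dot l_n\to\dot\gamma$ in measure.

Write the Euler--Lagrange equation as $\ddot\beta=\Gamma(\beta,\dot\beta)$. Let $(x,w)$ range over a compact subset of $\operatorname{int}D\times(\R^d\setminus\{0\})$, and let $\beta$ be a minimizer from $x$ to $x+hw$ on $[0,h]$. Then $\ddot\beta=\Gamma(x,w)+O(h)$. So $\eta(t)=x+tw-\beta(t)$ satisfies $\eta=O(h^2)$ and $\dot\eta=(\frac h2-t)\Gamma(x,w)+O(h^2)$. The first variation at $\beta$ vanishes, so the chord costs more than $\beta$ by
\[
\frac{h^3}{24}\big\langle\nabla_v^2f(x,w)\Gamma(x,w),\Gamma(x,w)\big\rangle+O(h^4).
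\]
Sum this over the steps on which $\dot l_n$ is close to $\dot\gamma$. The other steps contribute a nonnegative amount, so $L_n-G_n\ge(I(\gamma)-o(1))r_n^2$. This gives \eqref{lowL} if $I(\gamma)>0$. If $I(\gamma)=0$, then \eqref{lowL} is just $L_n\ge G_n$.
\end{proof}

\subsection{Limsup Inequality}

\begin{lemma}[Limsup Inequality]\label{limsup}
Let $\gamma\in\argmin F$. Almost surely, as $n\to\infty$ in $\cN$,
\[
\min G_n-\min F\le(1+o(1))\,\kappa J(\gamma)\lambda_n^{-2/k}.
\]
If $p>1$, then also
\[
\min L_n-\min F\le(1+o(1))\big(\kappa J(\gamma)\lambda_n^{-2/d}+I(\gamma)\eps_n^2\big).
\]
\end{lemma}

\begin{proof}
Run $\gamma$ at constant Euclidean speed if $p=1$, and put $\sigma=\|\dot\gamma\|_\infty$. Fix a small $\delta>0$, and then $K$ with $\E\cA_K\le(1+\delta)\kappa K$. Let $m=NK+1$ be the least integer of this form that is at least $(1+\delta)\sigma/\eps$. Let $n'$ be the largest integer of the form $\lceil(1+\delta)^i\rceil$ that is at most $n$. Put
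\[
h=1/m,\qquad\mu=(n'h^d)^{-1/k}.
\]
Both tend to $0$. The construction in Steps 1 and 2 depends on $n$ only through the pair $(n',m)$.

\smallskip
{\it Step 1: placing $\Pi$ along $\gamma$.} Choose a smooth function $q$ on $[0,1]$ with
\[
1+\delta\le q(\tau)\Big(\frac{\sigma^{2(d-k)}\rho(\gamma(\tau))^2}{\det'Q(\tau)}\Big)^{1/k}\le1+2\delta.
\]
For large $n$, we then have
\begin{equation}\label{const}
\mu^2\int_0^1q\,d\tau\le(1+C\delta)J(\gamma)\lambda^{-2/k},
\end{equation}
where $C$ depends only on $d$. Choose linear maps $A(\tau)$ from $\R^k$ onto the range of $Q(\tau)$, smooth in $\tau$, with $A^TQA=q\,\mathrm{Id}$. Then $\sigma^{d-k}\rho(\gamma)\sqrt{\det A^TA}\ge\sqrt{1+\delta}$. For $0<t<NK$ and $|z|\le K\mu^{-1/2}$, with $t\in\Z+\frac12$ if $p>1$, define
\[
\Psi(t,z)=\gamma(\tau)+h\mu A(\tau)z,\qquad\tau=h(t+\tfrac12).
\]

For large $n$, this map is injective into $D$. If $p=1$, it parametrizes a thin normal tube about $\gamma$. If $p>1$, the images of the layers have diameter $o(h)$, and their centers are at least $ch$ apart. Its Jacobian, in $(t,z)$ if $p=1$ and in $z$ if $p>1$, is
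\[
(1+o(1))\,\sigma^{d-k}\sqrt{\det A^TA}\,/\,n'.
\]
So the image of $\Pi$ is a Poisson process of intensity at most $(1-\delta/4)n'\rho$. We couple it to lie in $\cX_{n'}$, except on an event of probability $e^{-cn'}$.

\smallskip
{\it Step 2: choosing the chains.} For $0\le j<N$, let $Z_j$ be the slope of the standard chain from $(jK,0)$ to $((j+1)K,0)$. If $Z_j\le\mu^{-1/2}$, take an admissible chain between these points of least action among those of slope at most $\mu^{-1/2}$, and let $Y_j$ be its action. Otherwise, call the block \emph{defective}, take the chain through the points $(t,0)$ with $t\in\Z+\frac12$, and set $Y_j=\mu^{-3}$.

The $Y_j$ are i.i.d., and $Y_j\le KZ_j^2+Z_j^6$. By \eqref{slope}, their moments are bounded uniformly in $\mu$. By dominated convergence, $\E Y_j\to\E\cA_K$ as $\mu\to0$. A sixth moment bound now shows that, with probability at least $1-Cm^{-3}$, the coupling succeeds and
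\begin{equation}\label{LLN}
h\sum_{j<N}q(jKh)Y_j\le(1+2\delta)\,\kappa\int_0^1q\,d\tau.
\end{equation}
For large $n$ we have $\log n\le m$, so each $m$ is paired with at most $Cm$ values of $n'$. The probabilities of failure are therefore summable over the pairs that occur. Hence almost surely the coupling and \eqref{LLN} hold for all large $n$.

\smallskip
{\it Step 3: the cost $G_n$.} Let $\zeta(t)$ be the piecewise linear function that follows the chosen chains and vanishes outside $[0,NK]$. Put
\[
\xi(\tau)=h\mu A(\tau)\,\zeta(\tau/h-\tfrac12).
\]
Then $\|\xi\|_\infty=o(h)$ and $\|\dot\xi\|_\infty=o(1)$. By \eqref{LLN}, $\|\xi\|_2=O(h\mu)$ and $\|\dot\xi\|_2=O(\mu)$. Also, $\dot\xi$ differs from $\mu A\zeta'$ by $O(h\mu)$ in $L^2$. So \eqref{const} and \eqref{LLN} give
\begin{equation}\label{energy}
\frac12\int_0^1\langle Q\dot\xi,\dot\xi\rangle\,d\tau\le(1+C\delta)\,\kappa J(\gamma)\lambda^{-2/k}
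\end{equation}
for large $n$, with $C$ depending only on $d$. The first variation of $F$ at $\gamma$ vanishes. Hence, for Lipschitz $\chi$ vanishing at $0$ and $1$, as $\|\dot\chi\|_\infty\to0$,
\begin{equation}\label{taylor}
F(\gamma+\chi)-F(\gamma)=\frac12\int_0^1\langle Q\dot\chi,\dot\chi\rangle\,d\tau+O(\|\chi\|_2\|\dot\chi\|_2)+o(\|\dot\chi\|_2^2).
\end{equation}

Let $\bx$ consist of $a$, the images under $\Psi$ of the points of the chains other than their ends, and $b$. These points lie on $\gamma+\xi$, at times at most $h$ apart, and exactly $h$ apart if $p>1$. So $G_n(\bx)\le F(\gamma+\xi)$. The steps have length at most $(\sigma+o(1))h<\eps$, so $\bx$ is a trial path. Its defects lie in defective blocks, and so number at most $K\mu^3\sum_jY_j=O(\mu^3/\eps)$. By Lemma \ref{Tn} and Proposition \ref{repair}, for $n\in\cN$,
\begin{equation}\label{fixed}
\min E_n\le E_n(\bx)+O(\mu^3+\lambda^{-3})=E_n(\bx)+o(\lambda^{-2/k}).
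\end{equation}
Combine this with \eqref{energy} and \eqref{taylor} for $\chi=\xi$. Letting $\delta\downarrow0$ along a sequence proves the first claim.

\smallskip
{\it Step 4: the cost $L_n$.} Let $p>1$. Write $l_\bx=\gamma+\eta+\tilde\xi$, where $\gamma+\eta$ and $\tilde\xi$ are the linear interpolants of $\gamma$ and $\xi$ at the times $ih$. On the step with midpoint $\tau_*$, we have $\dot\eta=(\tau_*-\tau)\ddot\gamma(\tau_*)+O(h^2)$. Also, $\eta=0$ if $I(\gamma)=0$. So in every case
\[
\frac12\int_0^1\langle Q\dot\eta,\dot\eta\rangle\,d\tau=(1+o(1))I(\gamma)\sigma^2h^2\le(1+o(1))I(\gamma)\eps^2.
\]
On each step, $\dot\eta$ has mean zero, and the derivative of $\tilde\xi$ is the mean of $\dot\xi$. Freeze $Q$ on each step, which changes the quadratic forms by a factor $1+O(h)$. Then the cross term vanishes, and Jensen's inequality gives, for $\chi=\eta+\tilde\xi$,
\[
\int_0^1\langle Q\dot\chi,\dot\chi\rangle\,d\tau\le(1+o(1))\int_0^1\big(\langle Q\dot\eta,\dot\eta\rangle+\langle Q\dot\xi,\dot\xi\rangle\big)d\tau.
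\]
Since $\|\chi\|_2\le Ch(\|\dot\eta\|_2+\mu)$, the error terms in \eqref{taylor} are $o(\|\dot\eta\|_2^2+\mu^2)$. The second claim now follows from \eqref{energy} and \eqref{fixed}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Lemma \ref{limsup}, applied to a minimizer of $J$, bounds the upper limit by $\kappa\min J$. Take minimizers of $G_n$ along any subsequence of $\cN$. By Theorem \ref{thm1}, a further subsequence converges to some $\gamma\in\argmin F$. Along it, \eqref{lowG} gives
\[
\liminf\lambda_n^{2/k}(\min G_n-\min F)\ge\kappa J(\gamma).
\]
This proves the limit. As $\kappa>0$, it also shows that $J(\gamma)=\min J$ for every such limit $\gamma$. \qed

\subsection{Proof of Theorem \ref{thm4}}

Take minimizers of $L_n$, and pass to a subsequence converging to some $\gamma\in\argmin F$. Add \eqref{lowG} and \eqref{lowL}. Since $r_n\le(1+o(1))\eps_n$, we get $\min L_n-\min F\ge(1-o(1))R_n(\gamma)$. This proves the lower bound.

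For the upper bound, fix $\gamma\in\argmin F$. The minimum that defines $R_n(\gamma)$ is attained at
\[
\eps_n'=\min\big\{\eps_n,\ (\kappa J(\gamma)/I(\gamma))^{1/4}n^{-1/(2d)}\big\},
\]
where $\eps_n'=\eps_n$ if $I(\gamma)=0$. This sequence also satisfies the hypotheses of Theorem \ref{thm3}. If $\eps_n'<\eps_n$, then by Proposition \ref{disconnect} the points $a,b$ fail to be connected at scale $\eps'_n$ with probability at most $Ce^{-c\sqrt n}$. So almost surely they are connected at scale $\eps_n'$ for all large $n\in\cN$. Lowering the length scale can only raise $\min L_n$. Hence Lemma \ref{limsup}, applied with $\eps_n'$, gives $\min L_n-\min F\le(1+o(1))R_n(\gamma)$.

Given $\delta>0$, each $\gamma\in\argmin F$ has a neighborhood in which every $\beta$ satisfies $J(\gamma)\le(1+\delta)J(\beta)$ and $I(\gamma)\le(1+\delta)I(\beta)$. By compactness, finitely many paths $\gamma_i$ satisfy $\min_iR_n(\gamma_i)\le(1+\delta)\min R_n$ for all $n$. This completes the upper bound.

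Finally, suppose $l_{a,b}\notin\argmin F$. Then $I$ is bounded away from $0$ on $\argmin F$. If also $n^{1/(2d)}\eps_n\to\infty$, then $R_n=2\sqrt{\kappa JI}\,n^{-1/d}$ for large $n$, and $\cN$ almost surely contains all large $n$. \qed

\section{Appendix}\label{appendix}

We prove the two estimates that were postponed.

\subsection{Probability of Disconnection}

Let $P(n,\eps)$ be the probability that $a$ and $b$ are not connected by the sample $\cX_n$ at length scale $\eps$.

\begin{prop}\label{disconnect}
If $\eps$ is small enough and $\lambda=n\eps^d$ is large enough, then $P(n,\eps)\le Ce^{-c\lambda}$. If also $\rho$ is continuous at $a$ and $b$, then
\[
P(n,\eps)\le C\big(e^{-n\nu(B(a,\eps))}+e^{-n\nu(B(b,\eps))}\big).
\]
\end{prop}

\begin{proof}
{\it Step 1: reduction to small components.} We use the cells of Subsection \ref{detours}. If $a$ and $b$ are not connected, then $D\setminus U$ separates them. By Lemma \ref{PB}, so does $A=W\setminus U$ for a single cluster $W$, of $t$ cells say.

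A radial map takes $D$ onto a closed ball in a bi-Lipschitz way. As $d\ge2$, removing from a closed ball any ball centered in it leaves a path connected set, possibly empty. So all points of $D$ farther than $Ct\eps$ from $A$ lie in one path component of $D\setminus A$. Consequently, the graph component of one of $a,b$ lies within $Ct\eps$ of $A$.

At most $C^t$ connected families of $t$ cells come within $Ct\eps$ of $a$ or $b$. By \eqref{bad}, the situation above occurs with $t\ge t_0$ with probability at most $2(Ce^{-c\lambda})^{t_0}$. Taking $t_0=1$ gives the first claim. For a large constant $t_0$, the bound is below $e^{-n\nu(B(a,\eps))}$. If $t<t_0$, the component of $a$ or $b$ has diameter less than $K\eps$, for a constant $K$.

We treat $a$, as $b$ is the same. Take $a=0$ and put $u=\nu(B(0,\eps))$. Let $x$ be a point of the component of $0$ farthest from $0$. It remains to show that $\P(|x|\le K\eps)\le Ce^{-nu}$. The case $x=0$ has probability $(1-u)^n\le e^{-nu}$. Let $\mathcal T$ be the closure of the convex cone $\bigcup_{s>0}sD$. Each compact subset of $\operatorname{int}\mathcal T$ lies in $D/\eps$ for small $\eps$.

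\smallskip
{\it Step 2: $0<|x|\le\eta\eps$, for a small constant $\eta$.} Choose finitely many closed caps of the unit sphere inside $\operatorname{int}\mathcal T$, such that for each unit vector $e\in\mathcal T$ one of the caps lies in $\{\theta:\langle\theta,e\rangle\ge\frac12\}$. Take $e=x/|x|$, $\theta$ in that cap, and $\eps\le s\le\eps+|x|/4$. Then $s\theta\in D$, and
\[
|s\theta-x|^2\le s^2-s|x|+|x|^2<(s-|x|/4)^2\le\eps^2.
\]
So $\nu(B(x,\eps)\setminus B(0,\eps))\ge c|x|\eps^{d-1}$.

The set $(B(0,\eps)\cup B(x,\eps))\setminus\overline B(0,|x|)$ contains no sample point. Its measure is at least $u+c|x|\eps^{d-1}-C|x|^d$. As $d\ge2$, this exceeds $u+c'|x|\eps^{d-1}$ when $\eta$ is small. Hence this case has probability at most
\[
Cn\int_{\R^d}e^{-(n-1)(u+c'|x|\eps^{d-1})}\,dx\le C\lambda^{1-d}e^{-nu}.
\]

\smallskip
{\it Step 3: $\eta\eps<|x|\le K\eps$.} Scale the component by $1/\eps$. Take a grid of closed cubes of small diameter $\eta'$, and let $S$ be the intersection of $\mathcal T$ with the union of the cubes that meet the scaled component. There are boundedly many possibilities for $S$. Put $\Sigma=\mathcal T\cap\overline B(0,1)$ and $\Sigma'=(1-2\eta')\Sigma$. A scaled sample point in $S+\Sigma'$ belongs to the component, and so to $S$. Thus the set $S'=(S+\Sigma')\setminus S\subset\mathcal T$ contains no scaled sample point.

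Write $|\cdot|$ for volume. The set $S$ contains $0$ and a point at distance at least $\eta$ from $0$, and $\Sigma'$ is a convex body. So $|S+\Sigma'|\ge|\Sigma'|+2c_1$, where $c_1>0$ does not depend on $\eta'\le1/4$. If $|S|\le c_1$, this gives $|S'|\ge|\Sigma'|+c_1$. If $|S|>c_1$, the Brunn--Minkowski inequality gives
\[
|S'|\ge\big(|S|^{1/d}+|\Sigma'|^{1/d}\big)^d-|S|\ge|\Sigma'|+c_1^{1/d}|\Sigma'|^{1-1/d}.
\]
So we can fix $\eta'$ such that $|S'|\ge|\Sigma|+c$ in both cases. By continuity of $\rho$ at $0$, we have $\nu(\eps S')=\eps^d(\rho(0)|S'|+o(1))$ and $u=\eps^d(\rho(0)|\Sigma|+o(1))$ as $\eps\to0$. Hence this case has probability at most $Ce^{-nu-c\lambda}$.
\end{proof}

\subsection{The Directed Model}

\begin{prop}\label{directed}
The limit $\kappa=\lim\E\cA_K/K$ exists, $k/(4\pi e)\le\kappa<\infty$, and \eqref{cross} holds.
\end{prop}

\begin{proof}
For integers $s<s'$, let $\cA(s,y;s',y')$ be the infimum of the action over admissible chains from $(s,y)$ to $(s',y')$. Two admissible chains, one ending where the other begins, can be joined by deleting the common point. The merged step takes time at most $1$, and the action does not increase, by convexity. So $\cA$ is subadditive. By \eqref{slope} and Kingman's theorem, $\cA_K/K$ converges almost surely and in mean to a finite constant $\kappa$. The shears $(t,z)\mapsto(t,z+y+tw)$ preserve the law of $\Pi$. Hence
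\begin{equation}\label{shear}
\cA(s,y;s',y')\ \overset{d}{=}\ \cA_{s'-s}+\frac{|y'-y|^2}{2(s'-s)}.
\end{equation}

For the lower bound, let $\theta=2\pi e$. For $0<t\le1$ we have $\int_{\R^k}e^{-\theta|z|^2/(2t)}dz\le e^{-k/2}$. Each interval $(s,s+1]$ has mass $1$ for the time intensity of $\Pi$. An admissible chain from $(0,0)$ to $(K,0)$ uses at least $K$ points of $\Pi$. Sum over chains by the Mecke formula, ignoring the action of the last step, to get
\[
\E e^{-\theta\cA_K}\le\sum_{j\ge K}e^{-kj/2}.
\]
Jensen's inequality gives $\kappa\ge k/(2\theta)=k/(4\pi e)$.

We turn to \eqref{cross}. With probability tending to $1$, for every window in $(-1,K+1)$ and every $z\in B(0,MK)$, there is a point of $\Pi$ in that window whose position is within $K^{1/4}$ of $z$. Suppose that this holds, and that $\cB_{K,M}\le(1-\delta)\kappa K$ is attained by a chain from $(t,z)$ to $(t',z')$. Extend the chain backward through such a point near $z$ in each window contained in $(-1,t-\frac18]$. Extend it forward in the same way. Each new step takes a time between $\frac18$ and $1$. So we obtain an admissible chain from $(-1,z)$ to $(K+1,z')$, at an extra action $O(\sqrt K)$. This chain depends only on $\Pi$ at times in $(-1,K+1)$.

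Let $\ell=\lceil\eta K\rceil$ for a small constant $\eta$. Let $y$ and $y'$ be the points of $\ell\Z^k$ nearest to $z$ and $z'$. By independence and \eqref{shear}, both $\cA(-1-\ell,y;-1,z)$ and $\cA(K+1,z';K+1+\ell,y')$ are at most $(\kappa+k)\ell$, with conditional probability tending to $1$. For small $\eta$ and large $K$, we then have
\[
\cA(-1-\ell,y;K+1+\ell,y')\le(1-\delta/2)\kappa K.
\]
The number of possible pairs $(y,y')$ is bounded as $K\to\infty$. For each fixed pair, the probability of this inequality tends to $0$, by \eqref{shear} and the convergence of $\cA_K/K$. This proves \eqref{cross}.
\end{proof}

\end{document}
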